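\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\ten}{\otimes}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title[Unbiased and tight teleportation]{Unbiased and tight quantum teleportation for general inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

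\begin{abstract}
We determine when the relative commutant $N'\cap M$ of a strongly Markov inclusion admits an unbiased teleportation scheme in the sense of Conlon, Crann, Kribs and Levene. Such a scheme always exists, and the possible numbers of classical signals are exactly the integers $d\geq r^2$, where $r$ is the largest matrix size in $N'\cap M$. If the resource state is required to commute with $M$, such a scheme exists if and only if $Z(N)\subseteq Z(M)$ and $N'\cap M$ is homogeneous over $Z(M)$. Here too we find all possible numbers of signals. We also classify the tight teleportation schemes for an arbitrary subalgebra of $M_n(\C)$, removing the Markov trace and faithfulness hypotheses from the known generalisation of Werner's theorem and allowing the sender an arbitrary ancilla. As an application, every II$_1$ subfactor of index less than $9$ admits a tight, minimal, unbiased scheme, and the constant $9$ is sharp.
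\end{abstract}

\maketitle

\section{Introduction}

In quantum teleportation \cite{betal}, Alice measures an unknown state together with her half of an entangled resource and reports the outcome to Bob, who recovers the state from the other half. For a state on $\C^n$, the usual protocol is \emph{unbiased}, in that the outcome is uniformly distributed whatever the input. It is also \emph{tight}, in that there are $\dim M_n(\C)$ outcomes. Werner \cite{w} proved that all tight protocols come from orthonormal bases of unitaries in $M_n(\C)$.

Conlon, Crann, Kribs and Levene \cite{cckl} extended these notions to commuting von Neumann algebras and proved an existence theorem and a rigidity theorem. The first \cite[Theorem 3.7]{cckl} produces an unbiased scheme for $N'\cap M$ in the Jones tower $N\subseteq M\subseteq M_1\subseteq M_2$ of a strongly Markov inclusion. It assumes that $M$ has an orthonormal Pimsner--Popa basis in the unitary normaliser of $N$, that $N'\cap M$ is finite-dimensional, and that some injective factor lies between $N'\cap M$ and $N'$. The second \cite[Theorem 4.1]{cckl} describes the tight schemes for a subalgebra $N'\subseteq M_n(\C)$. It assumes that the scheme is minimal and faithful, and that the trace of $M_n(\C)$ restricts to the Markov trace of $\C\subseteq N'$.

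Later work has concentrated on constructing the required bases \cite{bb,bs,ckp}, and shows how restrictive they are. A finite-index II$_1$ subfactor has such a basis exactly when it is regular \cite[Corollary 3.3]{ckp}, and its index is then an integer. A finite-dimensional inclusion has one exactly when it is regular and satisfies a spectral condition \cite[Theorem B]{bs}.

In this paper we settle the existence problem for all strongly Markov inclusions, without using such bases. In section 3 we first remove all three hypotheses of \cite[Theorem 3.7]{cckl} and find the optimal number of outcomes (Theorem \ref{t:all}). The resource used there may be correlated with the centre of $N'\cap M$. The definition in \cite{cckl} permits this, but the resources constructed in that paper all commute with $M$, and it is natural to insist on this property. Our main result, Theorem \ref{t:indep}, shows that an unbiased scheme with resource in $M'\cap M_2$ exists if and only if
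$$Z(N)\subseteq Z(M)\qquad\text{and}\qquad N'\cap M\cong\bigoplus_\ell Z(M)q_\ell\ten\ell^\infty_{k_\ell}\ten M_{n_\ell}(\C)\quad\text{over } Z(M),$$
for a finite partition of unity $\{q_\ell\}$ in $Z(M)$. The scheme can have $d$ outcomes precisely when $k_\ell\mid d$ and $d\geq k_\ell n_\ell^2$ for all $\ell$.

In section 4 we classify tight schemes for every finite-dimensional algebra, with no trace condition and no faithfulness assumption. In place of minimality we ask only that the resource be independent of the input (Theorem \ref{t:rigid}). The role of unitary bases passes to the quantum bijections of Musto, Reutter and Verdon \cite{mrv}. The closest earlier result, apart from \cite{cckl}, is Verdon's classification of entanglement-reversible channels \cite{verdon}, which we compare in Remark \ref{r:verdon}. One consequence is that $M_2(\C)\oplus M_3(\C)$ has no tight scheme of this kind.

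Section 5 specialises both results to II$_1$ subfactors, and the outlook section records what remains open.

\section{Preliminaries}

In this section we fix notation, recall the definition of a teleportation scheme, and describe the relative commutant of a strongly Markov inclusion. We write $M_n(\C)$ for the matrix algebra, $\tr$ for its unnormalised trace and $\tp$ for transposition. (U)CP means (unital) completely positive, and $\Ad(u)=u(\cdot)u^*$.

\subsection{The Jones Tower}
An inclusion $N\subseteq(M,\tau)$ of tracial von Neumann algebras is \emph{strongly Markov} \cite{jp} if $\tau$ is a Markov trace and $M$ has a finite Pimsner--Popa basis over $N$. Finite-index II$_1$ subfactors and connected finite-dimensional inclusions are examples. Let $\mu=[M:N]$, and let $M_1=\langle M,e_N\rangle=JN'J$ and $M_2=\langle M_1,e_M\rangle$ be the basic constructions. We denote the trace of $M_2$ by $\tau$, and the $\tau$-preserving conditional expectation onto a subalgebra $P$ by $E_P$. Put
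$$Q=A_0=N'\cap M,\qquad A_1=M'\cap M_1,\qquad A=M_1,\qquad B=M_1'\cap M_2.$$
Right multiplication on $L^2(M)$ and on $L^2(M_1)$ gives anti-isomorphisms $\gamma_0:Q\to A_1$ and $\gamma_1:A_1\to B$, and we set $\Gamma=\gamma_1\circ\gamma_0$. We use the standard relations \cite[\S2]{cckl}
\begin{equation}\label{e:basic}
E_M(e_N)=E_{M_1}(e_M)=\mu^{-1}1,\qquad xe_N=\gamma_0(x)e_N,\qquad \Gamma(x)e_M=\gamma_0(x)e_M,\qquad x\in Q.
\end{equation}
The centres $Z(N)$ and $Z(M)$ lie in $Z(Q)$. Left and right multiplication by a central element agree, and $Z(M_1)=\gamma_0(Z(N))$. Hence
\begin{equation}\label{e:centres}
\gamma_0(c)=c\quad(c\in Z(M)),\qquad \Gamma(z)=\gamma_0(z)\in Z(M_1)\quad(z\in Z(N)).
\end{equation}
The maps $E_N:Q\to Z(N)$ and $\E:=E_M\circ\gamma_0:Q\to Z(M)$ are tracial conditional expectations.

\subsection{Teleportation Schemes}

\begin{definition}[{\cite[Definition 3.1]{cckl}}]\label{d:tele}
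Let $A,B$ be commuting von Neumann subalgebras of a tracial von Neumann algebra, let $A_0,A_1\subseteq A$, and let $\Gamma:A_0\to B$ be a composition of anti-isomorphisms $A_0\to A_1\to B$. A \emph{teleportation scheme} for $A_0$ consists of a $\tau$-density $\om$ in the ambient algebra commuting with $A_0$, a positive operator-valued measure (POVM) $\{F_i\}_{i\in I}$ in $A$, and normal UCP $A$-bimodule maps $T_i$ on $A\vee B$ with $T_i(B)\subseteq B$, such that
$$\sum_{i\in I}E_{A_0}(F_iT_i(\Gamma(x))\om)=x,\qquad x\in A_0.$$
Here $I$ is finite or countable. The scheme is \emph{faithful} if $\tau(F_i\rho\om)>0$, and \emph{unbiased} if $\tau(F_i\rho\om)=|I|^{-1}$, for all $i$ and all densities $\rho\in A_0$. It is \emph{tight} if $|I|=\dim A_0<\infty$. It is \emph{minimal} if $\om\in A_1\vee B$ and $F_i\in A_0\vee A_1$ for all $i$.
\end{definition}

The associated one-way LOCC map is $\sum_i\Ad(F_i^{1/2})\circ T_i$. In \cite{cckl} it is written with $\Ad(F_i)$, which is the same map for projective measurements; for general POVMs the square root is needed for unitality. See also Remark \ref{r:pvm}.

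Outside section 4, a \emph{scheme for $Q$} refers to the algebras of \S2.1 inside $M_2$. We call it \emph{independent} if $\om\in M'\cap M_2$. Minimal schemes are independent, and so are schemes with $\om=\mu e_M$.

To a scheme we attach the following maps on $A_0$ and elements of $A_0$:
$$\Theta_i=\Gamma^{-1}T_i\Gamma,\qquad S_i(x)=E_{A_0}(F_i\Gamma(x)\om),\qquad S=\sum_iS_i,\qquad\sigma_i=S_i(1).$$

\begin{lemma}\label{l:sigma}
The maps $S_i$ are CP, the elements $\sigma_i$ are central with sum $1$, and $S_i\Theta_i(x)=\sigma_ix$ for $x\in A_0$. The scheme is faithful if and only if every $\sigma_i$ has support $1$. It is unbiased if and only if every $\sigma_i$ equals $|I|^{-1}1$.
\end{lemma}

\begin{proof}
As $\om$ commutes with $A_0$, we have $S_i(x)=E_{A_0}(\om^{1/2}F_i^{1/2}\Gamma(x)F_i^{1/2}\om^{1/2})$, so $S_i$ is CP. Let $x\in A_0$ be unitary. Then $b_i=T_i(\Gamma(x))$ is a contraction commuting with $F_i$, so
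$$\sum_i\|F_i^{1/2}(b_i-x)\om^{1/2}\|_2^2\leq 2-2\operatorname{Re}\sum_i\tau(x^*F_ib_i\om)=2-2\tau(x^*x)=0.$$
Thus $F_ib_i\om=F_i\om x$, which gives $S_i\Theta_i(x)=\sigma_ix$, and this extends to all $x$ by linearity. Since $S_i\Theta_i$ preserves adjoints, $\sigma_i$ is central. The remaining claims follow from the teleportation identity at $x=1$ and from $\tau(F_i\rho\om)=\tau(\sigma_i\rho)$.
\end{proof}

We also need a form of the Knill--Laflamme conditions \cite{bkk,kl}. For $x$ in $D=\bigoplus_jM_{n_j}(\C)$, let $x_j$ be its $j$th component.

\begin{lemma}\label{l:KL}
For $\lm$ in a countable set, let $S_\lm:M_{h_\lm}(\C)\to D$ be CP and $\Theta_\lm:D\to M_{h_\lm}(\C)$ be UCP. Suppose that $\sum_\lm S_\lm\Theta_\lm(x)=\sigma x$ for all $x\in D$, with $\sigma$ central. Then for each $\lm$ there are integers $m_j\geq0$, scalars $c_{j\alpha}>0$ and isometries $V_{j\alpha}:\C^{n_j}\to\C^{h_\lm}$, $1\leq\alpha\leq m_j$, such that
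$$S_\lm(y)_j=\sum_\alpha c_{j\alpha}V_{j\alpha}^*yV_{j\alpha},\qquad\Theta_\lm(x)V_{j\alpha}=V_{j\alpha}x_j.$$
Isometries with distinct labels $(j,\alpha)$ have orthogonal ranges.
\end{lemma}

\begin{proof}
Choose non-zero, Hilbert--Schmidt orthogonal Kraus operators $K_{\lm j\alpha}$ for each map $S_\lm(\cdot)_j$. Then $\sum_{\lm,\alpha}K_{\lm j\alpha}^*K_{\lm j\alpha}=\sigma_j$. For unitary $x\in D$, expanding the square gives
$$\sum_{\lm,\alpha}|\Theta_\lm(x)K_{\lm j\alpha}-K_{\lm j\alpha}x_j|^2\leq\sigma_j-2\sigma_j+\sigma_j=0.$$
So $\Theta_\lm(x)K_{\lm j\alpha}=K_{\lm j\alpha}x_j$ for all $x\in D$. By Schur's lemma, $K_{\lm j\alpha}^*K_{\lm j'\alpha'}$ is zero for $j\neq j'$ and scalar for $j=j'$. By orthogonality the scalar vanishes if $\alpha\neq\alpha'$. Normalising the Kraus operators gives the result.
\end{proof}

\subsection{The Relative Commutant}
Although $Q$ may be infinite-dimensional, finiteness of the index constrains it. The next two lemmas adapt standard arguments, based on the local index formula \cite{j} and the Pimsner--Popa inequality \cite{pp}.

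\begin{lemma}\label{l:degree}
There are central projections $z_1,\dots,z_r$ of $Q$ with sum $1$ such that $Qz_n\cong Z(Q)z_n\ten M_n(\C)$, $z_r\neq0$ and $r^2\leq\mu$. Moreover, every projection $e\in Q$ satisfies
\begin{equation}\label{e:local}
e\leq\mu E_N(e)\E(e).
\end{equation}
\end{lemma}

\begin{proof}
Let $\{e_{st}\}$ be non-zero $n\times n$ matrix units in $Q$, let $q=\sum_se_{ss}$, and put $v_{st}=\sqrt n\,e_{st}e_N$. Since $E_N$ is tracial on $Q$, we have $v_{st}^*v_{s't'}=\delta_{ss'}\delta_{tt'}E_N(q)e_N$. The $v_{st}$ are therefore contractions with orthogonal ranges, and $\sum v_{st}v_{st}^*\leq1$. Applying $E_M$ gives $n^2q\leq\mu1$, so $n^2\leq\mu$. The first claim now follows from the type decomposition of the finite algebra $Q$.

For the second, put $y=ee_Ne=\gamma_0(e)e_N\gamma_0(e)$. Its support $s(y)$ is at most $\gamma_0(e)$, and $y^2=E_N(e)y$. Hence $y=E_N(e)s(y)\leq E_N(e)\gamma_0(e)$. Now apply $E_M$.
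\end{proof}

We call $r$ the \emph{degree} of $Q$, and fix matrix units $\{e^n_{st}\}$ in $Qz_n$ with $\sum_se^n_{ss}=z_n$.

\begin{lemma}\label{l:fibres}
Let $C$ be $Z(N)$ or $Z(M)$. There are finitely many non-zero projections $q_\ell\in C$ with sum $1$, and finite-dimensional unital $*$-subalgebras $D_\ell\subseteq Qq_\ell$, such that multiplication is an isomorphism $Cq_\ell\ten D_\ell\to Qq_\ell$.
\end{lemma}

\begin{proof}
Let $E:Q\to C$ be $E_N$ or $\E$, respectively. All projections below belong to $Z(Q)$. Let $c(e)$ be the least projection of $C$ above $e$. By \eqref{e:local} we have $E(e)e\geq\mu^{-1}e$. Multiplication by $e$ is an injective $*$-homomorphism on $Cc(e)$, so $E(e)\geq\mu^{-1}c(e)$. Thus an orthogonal family of non-zero projections with a common value of $c(\cdot)$ has at most $\mu$ members.

Call $e$ \emph{thin} if $Z(Q)e=Ce$. Given $e\neq0$, take such a family $e_1,\dots,e_m\leq e$ with $m$ maximal. We claim that $e_1$ is thin. Otherwise some $f\leq e_1$ differs from $c(f)e_1$, so that $q=c(f)c(e_1-f)\neq0$. Then $qf,q(e_1-f),qe_2,\dots,qe_m$ is a larger family.

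Take a maximal family of non-zero thin subprojections of $e$ whose $C$-supports are orthogonal. Its sum $f_1$ is thin, and $c(f_1)=c(e)$ by the previous paragraph. Repeat this with $e-f_1$, and so on. The $C$-supports decrease, so the process stops after at most $\mu$ steps.

Hence each $z_n$ is a finite sum of thin projections $f$, and for these $Qf\cong Cc(f)\ten M_n(\C)$. Let the $q_\ell$ be the atoms of the finite Boolean algebra generated by all the $c(f)$. Let $D_\ell$ be the span of the elements $q_\ell fe^n_{st}$.
\end{proof}

We call the $D_\ell$ the \emph{fibres} of $Q$ over $C$. A $C$-linear map on $Q$ is given on $Qq_\ell$ by a square matrix over $Cq_\ell$. Taking determinants shows that a $C$-linear one-sided inverse of such a map is two-sided. The map can also be \emph{evaluated} at any character of $Cq_\ell$, giving a linear map on $D_\ell$. Evaluation preserves compositions, complete positivity and multiplicativity.

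A finite-dimensional algebra is \emph{homogeneous} if it is isomorphic to some $\ell^\infty_k\ten M_n(\C)$. The fibres over $C$ are all homogeneous if and only if every $z_n$ belongs to $C$.

\section{Unbiased Schemes for Strongly Markov Inclusions}

We begin with the existence problem for arbitrary resource states.

\begin{theorem}\label{t:all}
Let $N\subseteq M$ be a strongly Markov inclusion, and let $r$ be the degree of $N'\cap M$. For every integer $d\geq r^2$ there is an unbiased scheme for $N'\cap M$ with $d$ outcomes. No scheme has fewer than $r^2$ outcomes.
\end{theorem}

By Lemma \ref{l:degree} one may always take $d=\lfloor[M:N]\rfloor$. When $N'\cap M$ is finite-dimensional, the choice $d=\dim(N'\cap M)$ gives a scheme that is both tight and unbiased.

Bob's corrections come from the next lemma, a variant of the construction of Crann, Kribs and Pereira \cite[Theorem 2.2]{ckp}.

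\begin{lemma}\label{l:frame}
If $m\geq n^2$, there are unitaries $u_1,\dots,u_m\in M_n(\C)$ such that
$$\sum_{l=1}^mu_l^*yu_l=\frac mn\sum_{s,t}e_{st}ye_{ts}$$
for all $y$ in any $*$-algebra containing $M_n(\C)$, not necessarily unitally.
\end{lemma}

\begin{proof}
Let $(u_l)_{st}=n^{-1/2}e^{2\pi ist/n}e^{2\pi il(s+nt)/m}$ for $0\leq s,t<n$. This is the Fourier matrix multiplied on each side by a diagonal unitary. The integers $s+nt$ are distinct modulo $m$, so $\sum_l\overline{(u_l)_{st}}(u_l)_{s't'}=\frac mn\delta_{ss'}\delta_{tt'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Let $R=Q'\cap M$, which contains $N$ and $Z(Q)$. Let $f$ be the projection of $L^2(M)$ onto $L^2(R)$. It commutes with left and right multiplication by $R$, so $f\in R'\cap M_1$. Moreover $f\geq e_N$, and
\begin{equation}\label{e:f}
xf=\gamma_0(x)f,\qquad fx=f\gamma_0(x),\qquad fxf=E_R(x)f,\qquad x\in Q.
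\end{equation}
As $E_R$ is tracial on $Q$, we have $E_R(e^n_{st})=\delta_{st}z_n/n$. So the operators $\sqrt n\,e^n_{st}f$ are partial isometries with orthogonal ranges, and
$$p:=\sum_nn\sum_{s,t}e^n_{st}fe^n_{ts}\in M_1$$
is the projection onto the closed span of $QR$. This subspace is invariant under multiplication by $Q$, so $p$ commutes with $Q$.

The element $h=E_M(f)$ commutes with $N$, so it lies in $Q$, and $h\geq\mu^{-1}1$. For unitary $u\in Q$ we have $uhu^*=E_M(\gamma_0(u)f\gamma_0(u)^*)=h$, since $\gamma_0(u)$ commutes with $M$. Thus $h\in Z(Q)$. Put $\nu=\sum_nnz_n$ and $g=(\nu^2h)^{-1}\in Z(Q)$.

Apply Lemma \ref{l:frame} with $m=d$ to each system $\{e^n_{st}\}$ and add over $n$. This gives unitaries $u_1,\dots,u_d\in Q$. The positive operators $G_i=d^{-1}\nu^2u_i^*fu_i$ satisfy
$$\sum_iG_i=p,\qquad E_M(G_i)=d^{-1}g^{-1},\qquad G_i\gamma_0(u_ixu_i^*)=G_ix\quad(x\in Q),$$
where the last identity follows from \eqref{e:f}. Define
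$$F_i=G_i+d^{-1}(1-p),\qquad T_i=\Ad(\Gamma(u_i)),\qquad\om=\mu\,pe_Mp\,g.$$
Then $\{F_i\}$ is a POVM in $M_1$ with $F_ip=G_i$. Each $T_i$ is an $M_1$-bimodule automorphism preserving $B$. The operator $\om$ is positive and commutes with $Q$, and $\tau(\om)=\tau(pg)=1$. For $x\in Q$ and $y=u_ixu_i^*$, the relations \eqref{e:basic} give
$$E_Q(F_i\Gamma(y)\om)=\mu E_Q(G_i\gamma_0(y)e_Mp)g=E_Q(G_ixp)g=E_Q(G_i)xg=d^{-1}x.$$
So this is a teleportation scheme, and it is unbiased by Lemma \ref{l:sigma}.

Conversely, take any scheme with $d$ outcomes. As $\Gamma(x)\om$ commutes with $Q$, the map $S$ takes values in $Z(Q)$. Let $\iota:M_r(\C)\to Qz_r$ be given by the matrix units, and let $\pi:Q\to M_r(\C)$ be evaluation at a character of $Z(Q)z_r$. Then $\pi S\Theta_i\iota=\varphi_i(\cdot)1$ for a positive functional with $\varphi_i(1)\leq1$. By Lemma \ref{l:sigma},
$$\varphi_i(\cdot)1-\pi(\sigma_i)\id=\pi(S-S_i)\Theta_i\iota$$
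is CP. Viewed as a linear operator on $M_r(\C)$, a CP map with Kraus operators $K_\alpha$ has trace $\sum_\alpha|\tr K_\alpha|^2\geq0$. Hence $r^2\pi(\sigma_i)\leq\varphi_i(1)\leq1$. Summing over $i$ gives $r^2\leq d$.
\end{proof}

\begin{remark}\label{r:pvm}
If $N$ is of type II$_1$, the measurement can be made projective. Take unital $d\times d$ matrix units $\{\epsilon_{ij}\}$ in $N$, which commute with the $F_i$, $\om$ and $B$. Extend the partial isometry $\sum_i\epsilon_{i1}F_i^{1/2}$ to a unitary $U\in M_1$. The projections $P_i=U^*\epsilon_{ii}U$ satisfy $\epsilon_{11}P_i\epsilon_{11}=\epsilon_{11}F_i$. Replacing $(\om,F_i)$ by $(d\epsilon_{11}\om,P_i)$ therefore leaves each $S_i$ unchanged.
\end{remark}

The resource in Theorem \ref{t:all} already carries the classical part of the input. For instance, one outcome suffices when $Q$ is abelian. For an independent scheme, such prior correlation is confined to $Z(M)=A_0\cap A_1$, and there is a real obstruction to existence.

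\begin{theorem}\label{t:indep}
Let $N\subseteq M$ be a strongly Markov inclusion, and let $D_\ell\subseteq Qq_\ell$ be the fibres of $Q=N'\cap M$ over $Z(M)$. The following are equivalent:
\begin{enumerate}
\item there is a minimal unbiased scheme for $Q$;
\item there is an independent faithful scheme for $Q$;
\item there is a scheme for $Q$ with $\om=[M:N]e_M$;
\item $Z(N)\subseteq Z(M)$, and every fibre is homogeneous, say $D_\ell\cong\ell^\infty_{k_\ell}\ten M_{n_\ell}(\C)$.
\end{enumerate}
When these conditions hold, we have the following.
\begin{itemize}
\item[(a)] An independent unbiased scheme with $d$ outcomes exists if and only if $k_\ell\mid d$ and $d\geq k_\ell n_\ell^2$ for all $\ell$. It can then be chosen minimal.
\item[(b)] An unbiased scheme with $\om=[M:N]e_M$ exists if and only if $\E(z)=q_\ell/k_\ell$ for all $\ell$ and all minimal central projections $z$ of $D_\ell$. It then exists for every $d$ in \textnormal{(a)}.
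\end{itemize}
\end{theorem}

We prepare the proof with two lemmas. The first supplies Bob's local operations, replacing the injective factor in \cite[Lemma 3.8]{cckl}.

\begin{lemma}\label{l:extend}
For every $Z(N)$-linear automorphism $\alpha$ of $Q$, there is an automorphism $T$ of $M_1\vee B$ which fixes $M_1$ pointwise and satisfies $T\Gamma=\Gamma\alpha$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:fibres} with $C=Z(N)$, and consider one summand $Qq\cong Z(N)q\ten D$. By \eqref{e:centres}, $\Gamma(q)$ is central in $M_1\vee B$, and
$$M_1\Gamma(q)\ten D\to(M_1\vee B)\Gamma(q),\qquad y\ten x\mapsto y\Gamma(x),$$
is a normal surjective $*$-homomorphism. It is injective on the centre $\Gamma(Z(N)q)\ten Z(D)$, so it is an isomorphism. Hence $y\Gamma(x)\mapsto y\Gamma(\alpha(x))$, for $x\in D$, defines a normal $*$-endomorphism. By $Z(N)$-linearity the same formula holds for all $x\in Qq$, and $\alpha^{-1}$ yields the inverse. Take the direct sum over $q$.
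\end{proof}

The second lemma carries a step from the proof of \cite[Theorem 4.1]{cckl} over to the tower.

\begin{lemma}\label{l:auto}
For an independent scheme, $S(Q)\subseteq Z(M)$, $Z(N)\subseteq Z(M)$, and the maps $S_i,\Theta_i$ are $Z(N)$-linear. If the scheme is also faithful, each $\Theta_i$ is an automorphism and $S_i=\sigma_i\Theta_i^{-1}$.
\end{lemma}

\begin{proof}
Since $\Gamma(x)\om$ commutes with $M$, we have $S(x)=E_M(\Gamma(x)\om)\in Z(M)$. By \eqref{e:centres} and $M_1$-bimodularity, $\Theta_i$ is $Z(N)$-linear. So every $z\in Z(N)$ satisfies $z=\sum_iS_i\Theta_i(z)=S(z)\in Z(M)$. Then $\Gamma(z)=z$ by \eqref{e:centres}, and $S_i$ is $Z(N)$-linear as well.

Suppose $\sigma_i$ has support $1$. Choose spectral projections $p_m$ of $\sigma_i$, with sum $1$, on each of which $\sigma_i$ is invertible. The direct sum $\tilde S_i$ of the maps $\sigma_i^{-1}p_mS_i$ is UCP and $Z(N)$-linear, and $\tilde S_i\Theta_i=\id$. Hence $\tilde S_i=\Theta_i^{-1}$. By the Schwarz inequality,
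$$x^*x=\tilde S_i\Theta_i(x^*x)\geq\tilde S_i(\Theta_i(x)^*\Theta_i(x))\geq x^*x.$$
Thus $\Theta_i(x^*x)=\Theta_i(x)^*\Theta_i(x)$ for all $x$, and $\Theta_i$ is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:indep}]
If $\om\in M'\cap M_2$, then $E_{M_1}(\Gamma(x)\om)$ lies in $A_1$. We can therefore factor $S_i=\Psi_i\Psi$, where
\begin{equation}\label{e:factor}
\gamma_0(\Psi(x))=E_{M_1}(\Gamma(x)\om)=E_{A_1}(\Gamma(x)\om),\qquad\Psi_i(x)=E_Q(F_i\gamma_0(x)).
\end{equation}
By \eqref{e:centres}, $\Psi$ is $Z(N)$-linear and each $\Psi_i$ is $Z(M)$-linear. Also $\sum_i\Psi_i=\E$. If $\om=\mu e_M$, then $\Psi=\id$ and $S=\E$.

$(1)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(4)$. Automorphisms of $Q$ fix each $z_n$. By Lemma \ref{l:auto}, $Z(N)\subseteq Z(M)$ and $z_n=\sum_i\sigma_i\Theta_i^{-1}(z_n)=S(z_n)\in Z(M)$.

$(3)\Rightarrow(4)$. Again $Z(N)\subseteq Z(M)$. Fix $i$, and evaluate $S_i\Theta_i=\sigma_i\id$ at a character of $Z(N)$. Apply Lemma \ref{l:KL}, with $\lm$ running over the blocks of the fibre. There is no isometry into a space of smaller dimension, so the image of a block under $S_i$ has no component in a larger block. Therefore $w=z_1+\dots+z_n$ satisfies $(1-w)S_i(w)=0$. Summing over $i$ gives $(1-w)\E(w)=0$, while $w\leq\mu\E(w)$ by \eqref{e:local}. So $w$ is the support of $\E(w)$, and $w\in Z(M)$ for every $n$.

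\emph{Construction of schemes from (4).} Let $d$ satisfy the conditions in (a). Fix $\ell$, and write $k=k_\ell$ and $n=n_\ell$. For $y\in M_n(\C)$ and $a\in\Z_k$, let $y^{(a)}$ be the copy of $y$ in the $a$th block of $D_\ell$. A calculation with matrix units shows that
$$f_{a,b}=\frac1n\sum_{s,t}e^{(a)}_{st}\gamma_0(e^{(b)}_{ts})\in A_0\vee A_1$$
is a projection satisfying $f_{a,b}\gamma_0(y^{(b)})=f_{a,b}y^{(a)}$. Take unitaries $u_1,\dots,u_{d/k}$ from Lemma \ref{l:frame}. Identify the outcomes $i=1,\dots,d$ with the pairs $(c,l)\in\Z_k\times\{1,\dots,d/k\}$, and put
$$F_i^\ell=\frac{kn^2}{d}\sum_{a\in\Z_k}(u_l^{(a)})^*f_{a,a+c}\,u_l^{(a)},\qquad\alpha_i(y^{(a)})=(u_lyu_l^*)^{(a+c)}.$$
Lemma \ref{l:frame} gives $\sum_iF_i^\ell=\sum_{a,b}1^{(a)}\gamma_0(1^{(b)})=q_\ell$. Thus $F_i=\sum_\ell F_i^\ell$ defines a POVM in $A_0\vee A_1$. Extend $\alpha_i$ from the fibres to a $Z(M)$-linear automorphism of $Q$. The relation for $f_{a,b}$ and \eqref{e:centres} yield
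\begin{equation}\label{e:intertwine}
F_i\gamma_0(\alpha_i(x))=F_ix,\qquad x\in Q.
\end{equation}
Since $Z(N)\subseteq Z(M)$, Lemma \ref{l:extend} provides $T_i$ with $\Theta_i=\alpha_i$.

For positive $g\in Z(Q)$ with $\E(g)=1$, let
$$\om_g=\mu\,\gamma_0(g)^{1/2}e_M\gamma_0(g)^{1/2}.$$
This is a density in $M'\cap M_2$, and \eqref{e:basic} shows that the associated map is $\Psi(x)=gx$. By \eqref{e:intertwine}, $S_i\Theta_i(x)=\Psi_i(g)x$. These terms add up to $\E(g)x=x$, so we have a scheme. Taking $g=1$ proves (3).

As $\E$ is tracial, $E_M(f_{a,b}\gamma_0(g))=n^{-2}1^{(a)}\E(g1^{(b)})$. Hence
$$\sigma_iq_\ell=\frac kd\sum_a1^{(a)}\E(g1^{(a+c)}).$$
The scheme is therefore unbiased whenever $\E(g1^{(b)})=q_\ell/k_\ell$ for all $\ell$ and $b$. With $g=1$ this proves sufficiency in (b). In general $\E(1^{(b)})$ is invertible in $Z(M)q_\ell$ by \eqref{e:local}, and we take $gq_\ell=k_\ell^{-1}\sum_b\E(1^{(b)})^{-1}1^{(b)}$. By \eqref{e:factor}, replacing $\om_g$ with $E_{A_1\vee B}(\om_g)$ does not change $\Psi$, and it makes the scheme minimal. This proves (1) and sufficiency in (a).

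\emph{Necessity in (a) and (b).} For an independent unbiased scheme with $d$ outcomes, Lemma \ref{l:auto} gives $\Psi_i\Psi=d^{-1}\Theta_i^{-1}$. All these maps are $Z(N)$-linear, so $\Psi_i$ and $\Psi$ are invertible. The automorphisms
$$\beta_i=\Theta_i^{-1}\Theta_1=\Psi_i\Psi_1^{-1}$$
are thus $Z(M)$-linear, and their average $S\Theta_1$ takes values in $Z(M)$.

Evaluate at a character of $Z(M)q_\ell$. We obtain $d$ automorphisms of $D_\ell$ with scalar-valued average. They preserve the tracial state $\tau_\ell$ which gives all blocks equal weight, so their average is $\tau_\ell(\cdot)1$. Let $I_0$ index those which preserve the first block, acting there as $\Ad(v_i)$. Then
$$\sum_{i\in I_0}v_iyv_i^*=\frac{d}{k_\ell n_\ell}\tr(y)1,\qquad y\in M_{n_\ell}(\C).$$
Taking $y=1$ gives $|I_0|=d/k_\ell$. The map on the right has Choi rank $n_\ell^2$, so $|I_0|\geq n_\ell^2$. This proves (a).

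If $\om=\mu e_M$, then $\Theta_1=(d\Psi_1)^{-1}$ is itself $Z(M)$-linear. So $\E=(S\Theta_1)\Theta_1^{-1}$ evaluates to $\tau_\ell(\cdot)1$ at every character, which proves (b).
\end{proof}

\begin{remark}
If $N'\cap M\subseteq L\subseteq N'$ for a factor $L$, as in \cite[Theorem 3.7]{cckl}, then $Z(N)\subseteq Z(L)$, so $N$ is a factor. Some condition on $Z(N)$ is unavoidable. By Lemma \ref{l:auto}, the tower of $\ell^\infty_n\subseteq M_n(\C)$, $n\geq2$, has no independent scheme, although there is an orthonormal basis in the normaliser.
\end{remark}

\section{Rigidity of Tight Schemes for Finite-Dimensional Algebras}

In this section $Q=\bigoplus_{j=1}^kM_{n_j}(\C)$ is arbitrary, with matrix units $e^{(j)}_{st}$. We put $r=\max_jn_j$ and $d=\dim Q$. Alice's half of the resource may be any von Neumann algebra $L\subseteq\mathcal B(K)$.

Consider triples consisting of a normal state $\om$ on $L\ten Q$, a POVM $\{F_i\}_{i\in I}$ in $Q\ten L$, and UCP maps $T_i$ on $Q$. We call such a triple a \emph{split scheme} if
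\begin{equation}\label{e:split}
\sum_i(\id\ten\om)(F_i\ten T_i(x))=x,\qquad x\in Q.
\end{equation}
The setting of \cite[Theorem 4.1]{cckl} is $Q=N'\subseteq M_n(\C)$, with $A_0,A_1,B$ the three copies of $Q$ in $M_n(\C)\ten M_n(\C)\ten Q$ and $A$ the first two legs. Identifying densities with states, the minimal schemes there are exactly the split schemes with $L=Q$, whatever the embedding of $Q$. More generally, any scheme with resource in the last two legs gives a split scheme with $L=M_n(\C)$, on replacing $F_i$ by $(E_Q\ten\id)(F_i)$.

\begin{definition}
An \emph{error system} for $Q$ is a family of $d$ unital $*$-homomorphisms $\pi_i:Q\to M_r(\C)$ such that
$$\sum_{i=1}^d\pi_i(x)=\sum_jn_j\tr(x_j)1,\qquad x\in Q.$$
\end{definition}

For $Q=M_r(\C)$, these are the families $\{\Ad(u_i)\}$ with $\{u_i\}$ a unitary error basis. In the language of \cite{mrv}, they are the $r$-dimensional quantum bijections between $Q$ and a $d$-point set. To a unital $*$-homomorphism $\pi:Q\to M_r(\C)$ we associate the projection
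$$P(\pi)=\sum_j\frac1{n_j}\sum_{s,t}e^{(j)}_{st}\ten\pi(e^{(j)}_{ts})^\tp\in Q\ten M_r(\C).$$
Comparing coefficients shows that $\{\pi_i\}_{i=1}^d$ is an error system if and only if $\sum_iP(\pi_i)=1$.

Let $\psi_r=r^{-1/2}\sum_s|ss\rangle$, let $\om_\eta$ be the vector state of $\eta$, and let $T_i^b$ be the $b$th component of $T_i$. Every normal state on $L\ten Q$ has a decomposition
\begin{equation}\label{e:mix}
\om=\sum_\lm p_\lm\om_{\eta_\lm},\qquad p_\lm>0,\qquad\eta_\lm\in K\ten\C^{n_{b(\lm)}},\qquad\|\eta_\lm\|=1.
\end{equation}

\begin{theorem}\label{t:rigid}
Every split scheme for $Q$ has at least $d=\dim Q$ outcomes. Given a triple with exactly $d$ outcomes, fix any decomposition \eqref{e:mix}. The triple is a split scheme if and only if the following hold for every $\lm$, with $b=b(\lm)$:
\begin{enumerate}
\item $n_b=r$, and $\eta_\lm=(U_\lm\ten1)\psi_r$ for an isometry $U_\lm:\C^r\to K$;
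\item $\{T_i^b\}_{i=1}^d$ is an error system;
\item $F_i(1\ten U_\lm)=(1\ten U_\lm)P(T_i^b)$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with a formula. Write a unital $*$-homomorphism $\pi:Q\to M_r(\C)$ as $\pi(x)=\sum_j\sum_{\alpha=1}^{m_j}V_{j\alpha}x_jV_{j\alpha}^*$, using isometries with orthogonal ranges. Since $\om_{\psi_r}(y'^\tp\ten y)=r^{-1}\tr(y'y)$, we have
\begin{equation}\label{e:dagger}
\big((\id\ten\om_{\psi_r})(P(\pi)\ten y)\big)_j=\frac1{rn_j}\sum_{\alpha}V_{j\alpha}^*yV_{j\alpha}.
\end{equation}
At $y=\pi(x)$ this equals $m_jx_j/(rn_j)$. The multiplicities $m_{ij}$ of an error system satisfy
\begin{equation}\label{e:mult}
\sum_jn_jm_{ij}=r,\qquad\sum_im_{ij}=\sum_i\tr\pi_i(e^{(j)}_{ss})=rn_j.
\end{equation}
So (1)--(3) imply \eqref{e:split} for each $\om_{\eta_\lm}$, and hence for $\om$.

Conversely, take a split scheme with $I$ finite. The CP maps $S_{i\lm}(y)=(\id\ten\om_{\eta_\lm})(F_i\ten y)$ satisfy $\sum_{i,\lm}p_\lm S_{i\lm}T_i^{b(\lm)}=\id$. Fix $\lm$ and put $b=b(\lm)$. Lemma \ref{l:KL} gives isometries $V_{ij\alpha}:\C^{n_j}\to\C^{n_b}$ and scalars $c_{ij\alpha}>0$, for $1\leq\alpha\leq m_{ij}$, such that
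$$S_{i\lm}(y)_j=\sum_\alpha c_{ij\alpha}V_{ij\alpha}^*yV_{ij\alpha},\qquad T_i^b(x)V_{ij\alpha}=V_{ij\alpha}x_j.$$
For fixed $i$, their ranges are orthogonal. Let $\varphi(y)=\om_{\eta_\lm}(1\ten y)$. As $\sum_iF_i=1$,
\begin{equation}\label{e:nosig}
\sum_{i,\alpha}c_{ij\alpha}V_{ij\alpha}^*yV_{ij\alpha}=\varphi(y)1_{n_j},\qquad j=1,\dots,k.
\end{equation}
Choose $j$ with $n_j=r$. The sum is non-empty, so $n_b=r$, and the isometries in it are unitaries. Taking traces shows that $\varphi=r^{-1}\tr$. The Schmidt decomposition of $\eta_\lm$ now gives (1).

For general $j$, equation \eqref{e:nosig} then says that $\{\sqrt{rc_{ij\alpha}}\,V_{ij\alpha}\}_{i,\alpha}$ is a Parseval frame for the $r\times n_j$ matrices with the Hilbert--Schmidt inner product. Hence $\sum_im_{ij}\geq rn_j$. Orthogonality of the ranges gives $\sum_jn_jm_{ij}\leq r$. Therefore
$$rd=\sum_jrn_j^2\leq\sum_{i,j}n_jm_{ij}\leq r|I|,$$
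and $|I|\geq d$.

Suppose $|I|=d$, so that all these inequalities are equalities. Each frame has as many vectors as the dimension, so it is an orthonormal basis, and $c_{ij\alpha}=1/(rn_j)$. For each $i$ the ranges fill $\C^r$, so $T_i^b(x)=\sum_{j,\alpha}V_{ij\alpha}x_jV_{ij\alpha}^*$ is a $*$-homomorphism. The basis property gives $\sum_{i,\alpha}V_{ij\alpha}x_jV_{ij\alpha}^*=n_j\tr(x_j)1$, which proves (2).

Finally, put $U=1\ten U_\lm$. Then $S_{i\lm}(y)=(\id\ten\om_{\psi_r})(U^*F_iU\ten y)$, and this map determines $U^*F_iU$. By \eqref{e:dagger}, $U^*F_iU=P(T_i^b)$. As this is a projection, every vector $\xi$ satisfies
$$\|F_iU\xi\|^2\leq\langle U^*F_iU\xi,\xi\rangle=\|U^*F_iU\xi\|^2.$$
So $F_iU\xi$ lies in the range of $U$, and (3) follows.
\end{proof}

For minimal schemes the description is explicit. Let $F_i^a\in Q\ten M_{n_a}(\C)$ denote the components of $F_i\in Q\ten Q$.

\begin{corollary}\label{c:minimal}
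A triple with $L=Q$ and $d$ outcomes is a scheme if and only if there are a set $G$ of pairs $(a,b)$ with $n_a=n_b=r$, unitaries $u_{ab}\in M_r(\C)$, weights $p_{ab}>0$ and error systems $\{\pi^a_i\}_i$ such that
$$\om=\sum_{(a,b)\in G}p_{ab}\,\om_{(1\ten u_{ab})\psi_r},\qquad F_i^a=P(\pi_i^a),\qquad T_i^b=\Ad(u_{ab})\circ\pi_i^a\qquad((a,b)\in G).$$
Here the $(a,b)$ term of $\om$ lives on $M_{n_a}(\C)\ten M_{n_b}(\C)$.

The scheme is faithful if and only if $G$ is the graph of a permutation of $\{1,\dots,k\}$ and each $\alpha_i=\bigoplus_a\pi_i^a$ is an automorphism of $Q$. A tight, minimal, faithful scheme exists if and only if $Q$ is homogeneous.
\end{corollary}

\begin{proof}
Take $K=\bigoplus_a\C^{n_a}$, and consider a non-zero block $\rho_{ab}$ of the density matrix of the resource of a tight scheme. Every unit vector in its range occurs in some decomposition \eqref{e:mix}, and so has Schmidt rank $r$. Thus $n_a=n_b=r$, and the range is a space of $r\times r$ matrices whose non-zero elements are invertible. Since every matrix has an eigenvalue, such a space is one-dimensional. Now use Theorem \ref{t:rigid}, in both directions, with the identities
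$$(u^\tp\ten1)\psi_r=(1\ten u)\psi_r,\qquad\Ad(1\ten u^\tp)P(\pi)=P(\Ad(u^*)\circ\pi).$$
This gives the first claim. The system $\{\pi_i^a\}$ does not depend on $b$, because $P(\pi)$ determines $\pi$.

Suppose the scheme is faithful. By Lemma \ref{l:sigma}, $\sigma_i^{-1}S_i$ is a UCP inverse of $T_i$, so $T_i$ is an automorphism, as in Lemma \ref{l:auto}. Bob's marginal is faithful, since $\om(1\ten x)1=\sum_i\sigma_iT_i^{-1}(x)$. So every $b$ occurs in $G$, and $Q$ is homogeneous. If $(a,b),(a,b')\in G$, then $T_1^b$ and $T_1^{b'}$ have the same kernel, so $b=b'$. Hence $G$ is the graph of a permutation. Together with the $u_{ab}$, it defines an automorphism $\theta$ with $T_i=\theta\alpha_i$. In particular $\alpha_i$ is an automorphism.

Conversely, suppose $G$ is such a graph and the $\alpha_i$ are automorphisms. By \eqref{e:dagger}, each component of $\sigma_i$ has the form $p_{ab}/r^2$, so the scheme is faithful. For homogeneous $Q$, suitable $\alpha_i$ are obtained by composing the $k$ cyclic shifts of the blocks with conjugation by the $r^2$ members of a unitary error basis.
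\end{proof}

\begin{remark}
We recover \cite[Theorem 4.1]{cckl} as follows. For homogeneous $Q=N'\subseteq M_n(\C)$, the Jones projection is $e_N=r^{-1}\sum_{j,s,t}e^{(j)}_{st}\ten e^{(j)}_{st}$. In the faithful case the corollary gives $F_i=(\alpha_i^{-1}\ten\id)(e_N)$ and $T_i=\theta\alpha_i$. The density of $\om$ is $(1\ten z)(\id\ten\theta)(e_N)$, with $z$ central, positive and invertible. These formulas hold for every embedding of $Q$.

The Markov hypothesis says that the blocks also have equal multiplicities in $M_n(\C)$. In that case $\theta=\Ad(u)$ and $T_i=\Ad(u_i)$ for unitaries normalising $N$. By Theorem \ref{t:rigid}(2), the projections $(u_i^*\ten1)e_N(u_i\ten1)$ sum to $1$. So $\{u_i\}$ is an orthonormal basis of $M_n(\C)$ over $N$.
\end{remark}

\begin{remark}\label{r:verdon}
For finite-dimensional resources, Verdon \cite{verdon} characterises entanglement-reversible channels by a bi-isometry condition depending on the resource state. His theorem contains the bound $|I|\geq\dim Q$ in that setting, and gives biunitarity in the case of equality. The additional point in Theorem \ref{t:rigid} is that when Bob's algebra is $Q$ itself, the resource must be maximally entangled on the largest blocks. This gives the normal form above and the obstruction below.
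\end{remark}

\begin{proposition}\label{p:pack}
A tight split scheme for $Q$ exists if and only if $Q$ has an error system, and it can then be chosen minimal. Let $\mathcal L$ be the list containing $n_j$ copies of the number $n_j$ for each $j$.
\begin{enumerate}
\item If $Q$ has an error system, then $r$ copies of $\mathcal L$ can be partitioned into groups with sum $r$.
\item If $\mathcal L$ can be partitioned into groups whose sums divide $r$, then $Q$ has an error system.
\end{enumerate}
In particular, if $Q$ has exactly two block sizes $s<r$, a tight split scheme exists if and only if $s\mid r$.
\end{proposition}

\begin{proof}
The first claim follows from Theorem \ref{t:rigid} and from Corollary \ref{c:minimal} with $G$ a single pair. Statement (1) is \eqref{e:mult}.

For (2), label the entries of $\mathcal L$ by pairs $(j,c)$ with $c\in\Z_{n_j}$. For each group, with sum $g$, divide $\{0,\dots,g-1\}$ into consecutive intervals whose lengths are the entries of the group. Let $o_{j,c}$ be the starting point of the interval for $(j,c)$. Define isometries $\C^{n_j}\to\ell^2(\Z_r)$ by
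$$V_{j,c,a}|s\rangle=e^{2\pi ics/n_j}|o_{j,c}+a+s\rangle,\qquad a\in\Z_r,\quad0\leq s<n_j.$$
For fixed $j$ they form an orthogonal basis of the $r\times n_j$ matrices. Fix a group and a residue class modulo its sum $g$. The $V_{j,c,a}$ with $(j,c)$ in the group and $a$ in the class have orthogonal ranges filling $\ell^2(\Z_r)$, so they define a unital $*$-homomorphism. We obtain $\sum g=d$ homomorphisms in this way. Their sum is $x\mapsto\sum_jn_j\tr(x_j)1$, by the basis property.

For the last claim, a group in (1) that contains $s$ cannot contain $r$, so $s\mid r$. Conversely, if $s\mid r$, use singleton groups in (2).
\end{proof}

\begin{example}
Neither $M_3(\C)\oplus M_2(\C)$ nor $M_3(\C)\oplus M_2(\C)\oplus\C$ has a tight split scheme. The algebra $M_3(\C)\oplus M_2(\C)\oplus\C^2$ has tight minimal schemes, none of which is faithful.
\end{example}

\section{Applications to Subfactors}

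For II$_1$ subfactors, the results of sections 3 and 4 combine to give both existence and rigidity, with no regularity assumption.

\begin{theorem}\label{t:subfactor}
Let $N\subseteq M$ be a finite-index inclusion of II$_1$ factors, and let $Q=N'\cap M$.
\begin{enumerate}
\item Every independent scheme for $Q$ has at least $\dim Q$ outcomes. The tight minimal schemes are those of Corollary \ref{c:minimal}.
\item An independent unbiased scheme exists if and only if $Q$ is homogeneous. It can then be chosen tight and minimal, with a projective measurement.
\item Such a scheme exists whenever $[M:N]<9$. There is a subfactor of index $9$ with no independent faithful scheme.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The algebra $Q$ is finite-dimensional, and $M$ and $M_1$ are factors. Hence $A_0\vee A_1\cong Q\ten A_1$, $A_1\vee B\cong A_1\ten Q$ and $M_1\vee B\cong M_1\ten Q$. Given an independent scheme, \eqref{e:factor} allows us to replace $F_i$ by $E_{A_0\vee A_1}(F_i)$ without changing $S_i$. Since $E_M$ is scalar on $M'\cap M_2$,
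$$E_Q(ay\Gamma(x)\om)=\tau(y\Gamma(x)\om)\,a,\qquad a,x\in Q,\ y\in A_1.$$
The teleportation identity is therefore \eqref{e:split}, with $L=A_1\cong Q$. Under these identifications, minimal schemes correspond bijectively to split schemes with $L=Q$. Now apply Theorem \ref{t:rigid} and Corollary \ref{c:minimal}.

(2) Apply Theorem \ref{t:indep} to the single fibre $Q$. When $d=kn^2=\dim Q$, the operators $F_i$ constructed in its proof are projections.

(3) We recall Jones' estimate \cite{j}. If $e_1,\dots,e_m$ are non-zero projections in $Q$ with sum $1$, then \eqref{e:local} and the Cauchy--Schwarz inequality give
$$m\leq\sum_l\sqrt{\mu\,\tau(e_l)\E(e_l)}\leq\sqrt\mu.$$
So for $\mu<9$, the algebra $Q$ is $\C$, $\C^2$ or $M_2(\C)$, each of which is homogeneous. For sharpness, let $\theta$ be an outer automorphism of the hyperfinite II$_1$ factor $\mathcal R$. The subfactor $\{\operatorname{diag}(x,x,\theta(x))\mid x\in\mathcal R\}\subseteq M_3(\mathcal R)$ has index $9$ and relative commutant $M_2(\C)\oplus\C$. By Theorem \ref{t:indep} it has no independent faithful scheme.
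\end{proof}

\begin{example}
Let $p\in\mathcal R$ be a projection of trace $t\in(0,\frac12)$, and let $\theta:p\mathcal Rp\to(1-p)\mathcal R(1-p)$ be an isomorphism. Jones' subfactor $N_t=\{x+\theta(x)\mid x\in p\mathcal Rp\}$ has index $1/(t(1-t))$ and relative commutant $\C^2$ \cite{j}. The inclusion $N_t\ten1\subseteq\mathcal R\ten M_n(\C)$ then has $Q\cong M_n(\C)\oplus M_n(\C)$, and its index can be any real number greater than $4n^2$. All these inclusions admit tight, minimal, unbiased schemes.

Applying \eqref{e:local} to $p$ and $1-p$ in $N_t\subseteq\mathcal R$ gives $\E(p)=1-t\neq\frac12$, and tensoring does not change this value. By Theorem \ref{t:indep}(b), no unbiased scheme for these inclusions uses the resource $[M:N]e_M$.
\end{example}

\section{Outlook}

Theorems \ref{t:all} and \ref{t:indep} decide the existence of unbiased schemes for every strongly Markov inclusion. Theorems \ref{t:rigid} and \ref{t:subfactor} answer the rigidity question of \cite[\S6]{cckl} for all subalgebras of $M_n(\C)$ and all finite-index II$_1$ subfactors. We have not resolved the following questions.
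\begin{enumerate}
\item Is the necessary condition in Proposition \ref{p:pack}(1) also sufficient? This would give a numerical test for the existence of tight schemes when faithfulness is not required.
\item Do Theorems \ref{t:all} and \ref{t:indep} have analogues for finite-index inclusions of type III algebras?
\end{enumerate}

\end{document}
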